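\documentclass[11pt]{amsproc}

\usepackage{amsmath, amsthm, amssymb, mathtools}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\sgn}{sgn}

\makeatletter
\@namedef{subjclassname@2020}{\textup{2020} Mathematics Subject Classification}
\makeatother

\begin{document}

\title[]{Triangular matrices and sums of triangular numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{11E25, 11F27, 15A15}

\begin{abstract}
We give a short elementary proof of the identity of Matsusaka and Suzuki for sums of $4m^2$ triangular numbers.
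Its right-hand side is a determinant, and a geometric series splits the matrix into two triangular factors.
The same argument proves the two Kac--Wakimoto identities established by Milne and Zagier.
\end{abstract}

\maketitle

% --------------------------------------------------------------------------
\section{Introduction}
% --------------------------------------------------------------------------

Exact formulas for sums of triangular numbers go back to Legendre. With the notation
\[
	\triangle(q) \coloneqq \sum_{n=0}^\infty q^{\frac{n(n+1)}{2}}, \qquad H \coloneqq \tfrac12 + \Z_{\ge 0},
\]
his results on four and eight triangular numbers read
\[
	q^{\frac12} \triangle(q)^4 = \sum_{x, y \in H} 2x\, q^{2xy}, \qquad
	q \triangle(q)^8 = \sum_{x \in \Z_{\ge 0},\, y \in H} x^3 q^{2xy}.
\]
Guided by the affine Lie superalgebras $\widehat{\mathfrak{q}}(N)$, Kac and Wakimoto~\cite{KW} predicted that each formula is the first member of an infinite family. Their prediction is now a theorem.

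\begin{theorem}[Milne~\cite{Milne}, Zagier~\cite{Zagier}]\label{thm:MZ}
	Let $m$ be a positive integer. Then
	\begin{align}
		q^{\frac{m^2}{2}} \triangle(q)^{4m^2} &= \frac{4^m (2m)!}{\prod_{j=1}^m (2j)!^2} \sum_{x_j, y_j \in H} \, \prod_{j=1}^m x_j \prod_{1 \le i < j \le m}(x_i^2 - x_j^2)^2 \cdot q^{2\sum_{j} x_j y_j}, \label{eq:first}\\
		q^{\frac{m(m+1)}{2}} \triangle(q)^{4m(m+1)} &= \frac{4^m}{\prod_{j=1}^m (2j)!^2} \sum_{\substack{x_j \in \Z_{\ge 0} \\ y_j \in H}} \, \prod_{j=1}^m x_j^3 \prod_{1 \le i < j \le m}(x_i^2 - x_j^2)^2 \cdot q^{2\sum_{j} x_j y_j}. \label{eq:second}
	\end{align}
\end{theorem}

Milne obtained these identities from continued fractions attached to Jacobi's elliptic functions, and Chan--Krattenthaler~\cite{CK} simplified his last step. Zagier proved the underlying denominator formula, which Rosengren~\cite{Rosengren} later derived from the Frobenius determinant. Zagier also gave a direct proof, which is short once the theory of modular forms is granted, by recognizing the right-hand sides as polynomials in Eisenstein series.

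Matsusaka and Suzuki found a third family, attached to $\widehat{\mathfrak{spo}}(2m,2m)$, in which the polynomial depends on the $y_j$ too.

\begin{theorem}[{Matsusaka--Suzuki~\cite[Theorem 1.2]{MS}}]\label{thm:MS}
	Let $m$ be a positive integer. Writing $X_j = x_j + y_j$ and $Y_j = x_j - y_j$, we have
	\begin{equation}\label{eq:third}
		q^{\frac{m^2}{2}} \triangle(q)^{4m^2} = \frac{2^m (2m)!}{\prod_{j=1}^m (2j)!^2} \sum_{x_j, y_j \in H} \, \prod_{j=1}^m X_j \prod_{1 \le i < j \le m} (X_i^2 - X_j^2)(Y_i^2 - Y_j^2) \cdot q^{2\sum_{j} x_j y_j}.
	\end{equation}
\end{theorem}

The two proofs of Theorem~\ref{thm:MS} that we know of are both in~\cite{MS}. One constructs non-holomorphic theta functions of signature $(m,m)$ from Vign\'eras' criterion, passes to a holomorphic limit, and examines that limit at three cusps. It also covers Theorem~\ref{thm:MZ}. The other specializes the denominator identity proved by Gorelik~\cite{Gorelik}.

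In this article we prove all three identities from the definition of $\triangle(q)$, by rearranging and differentiating absolutely convergent series. The only results we quote are the determinant formulas of Vandermonde and Cauchy--Binet. In particular, we need no modular transformation, no Liouville theorem and no triple product identity.

Here is the idea for Theorem~\ref{thm:MS}. The right-hand side of \eqref{eq:third} is the determinant of an $m \times m$ matrix of Taylor coefficients of
\[
	F(s,t) = \sum_{x, y \in H} \sinh((x+y)s) \cosh((x-y)t)\, q^{2xy}.
\]
This function does not depend on $m$, and it turns out to have the shape
\begin{equation}\label{eq:shape}
	F(s,t) = \frac{A(s) B(t)}{1 - g(s) g(t)} = \sum_{n=0}^\infty A(s) g(s)^n \cdot B(t) g(t)^n, \qquad g(s) = q^{\frac12} \triangle(q)^4 s^2 + O(s^4).
\end{equation}
The geometric series writes the matrix as a lower triangular matrix times an upper triangular one, and \eqref{eq:third} follows by multiplying the diagonal entries. The two identities of Theorem~\ref{thm:MZ} come from the same $g$ with other numerators.

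The individual tools are old. The theta identities we need are due to Jacobi and Kronecker, and we include proofs to show how little they require. Lemma~\ref{lem:LU}, which evaluates the determinant, is a confluent form of Cauchy's determinant and an instance of the product and composition rules of Gessel--Xin~\cite[Section 4]{GX}. For Theorem~\ref{thm:MZ}, our determinants are Milne's Hankel determinants up to constants, and the idea of factoring a Hankel matrix by an addition theorem goes back to Stieltjes~\cite{Stieltjes} and Rogers~\cite{Rogers}. Rosengren's work~\cite{Rosengren}, which rests on an elliptic Cauchy determinant, is also close in spirit. Our contribution is to observe that \eqref{eq:third} is a determinant of the type \eqref{eq:shape}, and that this one type accounts for all three identities.

Section~\ref{sec:theta} contains the theta identities, none of which involves $m$. Section~\ref{sec:proofs} contains the linear algebra and the proofs of the two theorems.

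% --------------------------------------------------------------------------
\section{Theta functions}\label{sec:theta}
% --------------------------------------------------------------------------

Both sides of \eqref{eq:first}--\eqref{eq:third} are convergent power series in $q^{1/2}$, so we may assume that $q$ is a small positive number. The variables $s, t, u, v$ stay near $0 \in \C$. Since $x + y \le 4xy$ for $x, y \ge 1/2$, the double series below converge absolutely and locally uniformly, as do the theta series. We rearrange them and differentiate them termwise without further comment.

\begin{definition}
	We set
	\[
		\theta_0(u) \coloneqq \sum_{n \in \Z} (-1)^n q^{n^2} e^{nu}, \qquad
		\theta_1(u) \coloneqq \sum_{r \in \frac12 + \Z} (-1)^{r - \frac12} q^{r^2} e^{ru},
	\]
	and
	\[
		\kappa \coloneqq \frac{\theta_1'(0)}{\theta_0(0)}, \qquad g(u) \coloneqq \frac{\theta_1(u)^2}{\theta_0(u)^2}.
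	\]
\end{definition}

The function $\theta_0$ is even and $\theta_1$ is odd. The numbers $\theta_0(0) = 1 + O(q)$ and $\theta_1'(0) = q^{1/4}(1 + O(q))$ are positive. Thus $g$ is even and $g(u) = \kappa^2 u^2 + O(u^4)$.

% --------------------------------------------------------------------------
\subsection{Addition formulas}
% --------------------------------------------------------------------------

The next two lemmas are proved by the standard devices for Jacobi's identities, namely a change of summation variables and the heat equation (compare \cite[Chapter I]{Mumford}).

\begin{lemma}\label{lem:addition}
	Put $\alpha(s) \coloneqq \sum_{k \in \frac12 + \Z} (-1)^{k - \frac12} q^{k^2/2} e^{ks}$ and $\beta(t) \coloneqq \sum_{l \in \frac12 + \Z} q^{l^2/2} e^{lt}$. Then
	\begin{gather}
		\theta_1(s+t) \theta_0(s-t) + \theta_0(s+t) \theta_1(s-t) = \alpha(s) \beta(t), \label{eq:add1}\\
		\theta_0(s+t) \theta_0(s-t) = \frac{\theta_0(s)^2 \theta_0(t)^2}{\theta_0(0)^2} \bigl(1 - g(s) g(t)\bigr). \label{eq:add2}
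	\end{gather}
\end{lemma}

\begin{proof}
	In a product $\theta_i(s+t) \theta_j(s-t)$, the term with indices $a, b$ is $\pm q^{(k^2 + l^2)/2} e^{ks + lt}$, where $k = a+b$ and $l = a-b$. On the left-hand side of \eqref{eq:add1}, the pair $(k,l)$ runs once through $(\frac12 + \Z)^2$ and the sign is $(-1)^{k - 1/2}$. This proves \eqref{eq:add1}. In
	\[
		P(s,t) \coloneqq \theta_0(s+t) \theta_0(s-t) + \theta_1(s+t) \theta_1(s-t),
	\]
	the pair $(k,l)$ runs once through $\Z^2$ and the sign is $(-1)^l$. Hence $P$ is also a function of $s$ times a function of $t$. Therefore $P(0,0) P(s,t) = P(s,0) P(0,t)$, that is,
	\[
		\theta_0(0)^2 P(s,t) = \theta_0(s)^2 \theta_0(t)^2 \bigl(1 + g(s)\bigr) \bigl(1 - g(t)\bigr).
	\]
	Since $P(s,t) + P(t,s) = 2 \theta_0(s+t) \theta_0(s-t)$, symmetrizing in $s$ and $t$ gives \eqref{eq:add2}.
\end{proof}

\begin{lemma}\label{lem:kappa}
	We have $\kappa = q^{1/4} \triangle(q)^2$.
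\end{lemma}

\begin{proof}
	Differentiating \eqref{eq:add1} in $s$ at $s = 0$ shows that $W \coloneqq \theta_1' \theta_0 - \theta_1 \theta_0'$ equals $\frac12 \alpha'(0) \beta$. Let $\delta \coloneqq q\, \partial/\partial q$. Termwise, $\delta \theta_i = \theta_i''$ and $2 \delta \beta = \beta''$. Hence
	\[
		\delta \log \kappa = \frac{\theta_1'''(0)}{\theta_1'(0)} - \frac{\theta_0''(0)}{\theta_0(0)} = \frac{W''(0)}{W(0)} = \frac{\beta''(0)}{\beta(0)} = 2 \delta \log \beta(0).
	\]
	As $\beta(0) = 2 q^{1/8} \triangle(q)$, the quotient $\kappa / (q^{1/4} \triangle(q)^2)$ is independent of $q$. It tends to $1$ as $q \to 0$.
\end{proof}

% --------------------------------------------------------------------------
\subsection{Two double series}
% --------------------------------------------------------------------------

Both evaluations in this subsection rest on the cancellation
\begin{equation}\label{eq:cancel}
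	\sum_{n \in \Z} (-1)^n q^{n^2 - 2rn} = 0 \qquad (r \in \tfrac12 + \Z),
\end{equation}
in which the terms $n$ and $2r - n$ are negatives of each other. The first is a form of Kronecker's identity (see \cite[Chapter VIII]{Weil}).

\begin{lemma}\label{lem:K}
	We have
	\[
		K(u,v) \coloneqq 2 \sum_{x, y \in H} \sinh(xu + yv)\, q^{2xy} = \frac{\theta_1'(0)\, \theta_1(u+v)}{\theta_0(u)\, \theta_0(v)}.
	\]
\end{lemma}

\begin{proof}
	The series $K$ is the sum of $\sgn(x) q^{2xy} e^{xu + yv}$ over all $x, y \in \frac12 + \Z$ with $xy > 0$. Multiplying out, we get $\theta_0(u) \theta_0(v) K(u,v) = \sum_{a, b \in \frac12 + \Z} C_{a,b}\, e^{au + bv}$, where
	\[
		C_{a,b} = \sum_{xy > 0} \sgn(x) (-1)^{a+b-x-y} q^{(a-x)^2 + (b-y)^2 + 2xy}
		= (-1)^{a+b} q^{a^2 + b^2} \sum_{n \in \Z} (-1)^n q^{n^2} S_n.
	\]
	Here we have grouped the terms by $n = x+y$, so that $S_n$ is the finite geometric sum
	\[
		S_n = \sum_{\substack{x + y = n \\ xy > 0}} \sgn(x)\, q^{-2ax - 2by} =
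		\begin{cases}
			\dfrac{q^{-2an} - q^{-2bn}}{q^{b-a} - q^{a-b}} & \text{if } a \ne b,\\[3mm]
			n q^{-2an} & \text{if } a = b.
		\end{cases}
	\]
	This evaluation holds for all $n \in \Z$. If $a \ne b$, then $C_{a,b} = 0$ by \eqref{eq:cancel}. If $a = b$, we substitute $n = a + r$ and use $\theta_1(0) = 0$ to find
	\[
		C_{a,a} = (-1)^{a - \frac12} q^{a^2} \sum_{r \in \frac12 + \Z} (-1)^{r - \frac12} (a + r) q^{r^2} = (-1)^{a - \frac12} q^{a^2} \theta_1'(0).
	\]
	These are the coefficients of $\theta_1'(0) \theta_1(u+v)$.
\end{proof}

The second is Jacobi's expansion of the logarithmic derivative of $\theta_0$. It is needed only for \eqref{eq:second}.

\begin{lemma}\label{lem:L}
	We have
	\[
		L(u) \coloneqq 2 \sum_{x \in \Z_{>0},\, y \in H} \sinh(xu)\, q^{2xy} = -\frac{\theta_0'(u)}{\theta_0(u)}.
	\]
\end{lemma}

\begin{proof}
	Multiplying out, we get $\theta_0(u) L(u) = \sum_{a \in \Z} (-1)^a q^{a^2} T_a e^{au}$, where
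	\[
		T_a = \sum_{x \in \Z_{>0}} (-1)^x q^{x^2} \sum_{y \in H} \bigl(q^{2x(y-a)} - q^{2x(y+a)}\bigr).
	\]
	We must show that $T_a = -a$, and since $T_{-a} = -T_a$ we may assume $a \ge 0$. The inner sum telescopes to $\sum_{r \in H,\, r < a} (q^{2xr} + q^{-2xr})$. By \eqref{eq:cancel},
	\[
		T_a = \sum_{r \in H,\, r < a} \ \sum_{x \in \Z \setminus \{0\}} (-1)^x q^{x^2 - 2rx} = \sum_{r \in H,\, r < a} (-1) = -a. \qedhere
	\]
\end{proof}

% --------------------------------------------------------------------------
\section{Proofs of Theorem~\ref{thm:MZ} and Theorem~\ref{thm:MS} via triangular matrices}\label{sec:proofs}
% --------------------------------------------------------------------------

We write each right-hand side as a determinant of Taylor coefficients, and then check that the generating function has the shape \eqref{eq:shape}.

% --------------------------------------------------------------------------
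\subsection{Three determinants}
% --------------------------------------------------------------------------

Fix $d \in \{0, 2\}$. For a power series $F(s,t) = \sum_{i, j \ge 0} c_{ij} s^{2i+1} t^{2j+d}$, we put
\[
	D_m(F) \coloneqq \det (c_{ij})_{0 \le i, j < m}.
\]

\begin{lemma}\label{lem:LU}
	Suppose that $F(s,t) = A(s) B(t) / (1 - g(s) g(t))$ with $A \in s \R[[s^2]]$ and $B \in t^d \R[[t^2]]$. Then $D_m(F) = c_{00}^m\, \kappa^{2m(m-1)}$.
\end{lemma}

\begin{proof}
	Write $A(s) g(s)^n = \sum_i a_{in} s^{2i+1}$ and $B(t) g(t)^n = \sum_j b_{nj} t^{2j+d}$. Expanding the geometric series gives $c_{ij} = \sum_n a_{in} b_{nj}$. Because $g(u) = \kappa^2 u^2 + O(u^4)$, the matrix $(a_{in})$ is lower triangular, the matrix $(b_{nj})$ is upper triangular, and $a_{nn} b_{nn} = c_{00} \kappa^{4n}$. Thus $D_m(F) = \prod_{n=0}^{m-1} c_{00} \kappa^{4n}$.
\end{proof}

We apply this to the following functions, with $d = 0$, $2$, $0$, respectively:
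\begin{align*}
	F_1(s,t) &\coloneqq 2 \sum_{x, y \in H} \sinh(xs) \cosh(xt)\, q^{2xy},\\
	F_2(s,t) &\coloneqq 2 \sum_{x \in \Z_{>0},\, y \in H} \sinh(xs) \bigl(\cosh(xt) - 1\bigr) q^{2xy},\\
	F_3(s,t) &\coloneqq \sum_{x, y \in H} \sinh((x+y)s) \cosh((x-y)t)\, q^{2xy}.
\end{align*}

\begin{proposition}\label{prop:equivalent}
	The identities \eqref{eq:first}, \eqref{eq:second} and \eqref{eq:third} are equivalent, respectively, to
	\[
		\kappa^{2m^2} = D_m(F_1), \qquad \kappa^{2m(m+1)} = D_m(F_2), \qquad \kappa^{2m^2} = D_m(F_3).
	\]
\end{proposition}

\begin{proof}
	The left-hand sides agree by Lemma~\ref{lem:kappa}. The coefficients of $F_1$, $F_2$, $F_3$ are
	\[
		c_{ij} = \frac{\lambda}{(2i+1)!\, (2j+d)!} \sum_{x, y} X^{2i+1} Y^{2j+d} q^{2xy},
	\]
	where $(X, Y, \lambda)$ is $(x, x, 2)$ for $F_1$ and $F_2$, and $(x+y, x-y, 1)$ for $F_3$. We use the Cauchy--Binet formula
	\[
		\det \Bigl( \sum_p \varphi_i(p) \psi_j(p) \Bigr)_{i,j} = \frac{1}{m!} \sum_{p_1, \dots, p_m} \det \bigl(\varphi_i(p_k)\bigr)_{i,k} \det \bigl(\psi_j(p_k)\bigr)_{j,k}
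	\]
	with $p = (x,y)$, $\varphi_i = X^{2i+1}$ and $\psi_j = Y^{2j+d} q^{2xy}$. Both determinants on the right are of Vandermonde type, so
	\[
		D_m(F) = \frac{\lambda^m}{m! \prod_{i=0}^{m-1} (2i+1)!\, (2i+d)!} \sum_{x_j, y_j} \, \prod_{j=1}^m X_j Y_j^d \prod_{1 \le i < j \le m} (X_i^2 - X_j^2)(Y_i^2 - Y_j^2) \cdot q^{2 \sum_j x_j y_j}.
	\]
	Since $2^m m! \prod_{i=0}^{m-1} (2i+1)! = \prod_{j=1}^m (2j)!$, the constant in front is $(2\lambda)^m (2m)! / \prod_{j=1}^m (2j)!^2$ if $d = 0$, and $(2\lambda)^m / \prod_{j=1}^m (2j)!^2$ if $d = 2$. The terms of \eqref{eq:second} with some $x_j = 0$ vanish, so we obtain exactly the three right-hand sides.
\end{proof}

% --------------------------------------------------------------------------
\subsection{Proof of the first identity (Theorem~\ref{thm:MZ})}
% --------------------------------------------------------------------------

Lemma~\ref{lem:K} gives $K(u,0) = \kappa \theta_1(u) / \theta_0(u)$. By \eqref{eq:add1},
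\begin{equation}\label{eq:F1}
	F_1(s,t) = \frac{K(s+t, 0) + K(s-t, 0)}{2} = \frac{\kappa\, \alpha(s) \beta(t)}{2 \theta_0(s+t) \theta_0(s-t)}.
\end{equation}
In view of \eqref{eq:add2}, Lemma~\ref{lem:LU} applies. From $F_1(s,0) = K(s,0) = \kappa^2 s + O(s^3)$ we read off $c_{00} = \kappa^2$. Hence $D_m(F_1) = \kappa^{2m^2}$. \qed

% --------------------------------------------------------------------------
\subsection{Proof of the second identity (Theorem~\ref{thm:MZ})}
% --------------------------------------------------------------------------

We have $2F_2(s,t) = L(s+t) + L(s-t) - 2L(s)$. By Lemma~\ref{lem:L} and \eqref{eq:add2},
\[
	F_2(s,t) = -\frac12 \frac{\partial}{\partial s} \log \frac{\theta_0(s+t) \theta_0(s-t)}{\theta_0(s)^2} = \frac{\frac12 g'(s)\, g(t)}{1 - g(s) g(t)}.
\]
Lemma~\ref{lem:LU} applies with $c_{00} = \kappa^4$. Hence $D_m(F_2) = \kappa^{2m(m+1)}$. \qed

% --------------------------------------------------------------------------
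\subsection{Proof of the third identity (Theorem~\ref{thm:MS})}
% --------------------------------------------------------------------------

The summand of $K(s+t, s-t)$ is $2 \sinh((x+y)s + (x-y)t)\, q^{2xy}$. Averaging it over the exchange of $x$ and $y$ gives the summand of $2F_3(s,t)$. By Lemma~\ref{lem:K},
\begin{equation}\label{eq:F3}
	F_3(s,t) = \frac{K(s+t, s-t)}{2} = \frac{\theta_1'(0)\, \theta_1(2s)}{2 \theta_0(s+t) \theta_0(s-t)}.
\end{equation}
In view of \eqref{eq:add2}, Lemma~\ref{lem:LU} applies, with $c_{00} = \theta_1'(0)^2 / \theta_0(0)^2 = \kappa^2$. Hence $D_m(F_3) = \kappa^{2m^2}$. \qed

% --------------------------------------------------------------------------
\subsection{Remark on the first and third identities}
% --------------------------------------------------------------------------

The proof explains why the different polynomials in \eqref{eq:first} and \eqref{eq:third} produce the same series. By \eqref{eq:F1} and \eqref{eq:F3}, the quotient $F_3 / F_1$ is an even function of $s$ times an even function of $t$, and it equals $1$ at the origin. The two coefficient matrices therefore differ only by unitriangular row and column operations.

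The article~\cite{MS} also contains a transformation law for theta functions with arbitrary spherical polynomials, and specializations of the denominator identities of $\widehat{\mathfrak{gl}}(m,m)$ and $\widehat{\mathfrak{sl}}(m+1,m)$. Those results are neither used nor reproved here.

\begin{thebibliography}{Mum83}

\bibitem[CK05]{CK}
H.~H. Chan and C.~Krattenthaler, \emph{Recent progress in the study of representations of integers as sums of squares}, Bull. London Math. Soc. \textbf{37} (2005), 818--826.

\bibitem[GX06]{GX}
I.~M. Gessel and G.~Xin, \emph{The generating function of ternary trees and continued fractions}, Electron. J. Combin. \textbf{13} (2006), R53.

\bibitem[Gor11]{Gorelik}
M.~Gorelik, \emph{Weyl denominator identity for affine Lie superalgebras with non-zero dual Coxeter number}, J. Algebra \textbf{337} (2011), 50--62.

\bibitem[KW94]{KW}
V.~G. Kac and M.~Wakimoto, \emph{Integrable highest weight modules over affine superalgebras and number theory}, Lie Theory and Geometry, Progr. Math., vol.~123, Birkh\"auser, Boston, 1994, pp.~415--456.

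\bibitem[MS25]{MS}
T.~Matsusaka and M.~Suzuki, \emph{Indefinite theta functions arising from affine Lie superalgebras and sums of triangular numbers}, arXiv:2506.04722 (2025).

\bibitem[Mil02]{Milne}
S.~C. Milne, \emph{Infinite families of exact sums of squares formulas, Jacobi elliptic functions, continued fractions, and Schur functions}, Ramanujan J. \textbf{6} (2002), 7--149.

\bibitem[Mum83]{Mumford}
D.~Mumford, \emph{Tata Lectures on Theta I}, Progr. Math., vol.~28, Birkh\"auser, Boston, 1983.

\bibitem[Rog07]{Rogers}
L.~J. Rogers, \emph{On the representation of certain asymptotic series as convergent continued fractions}, Proc. London Math. Soc. (2) \textbf{4} (1907), 72--89.

\bibitem[Ros07]{Rosengren}
H.~Rosengren, \emph{Sums of triangular numbers from the Frobenius determinant}, Adv. Math. \textbf{208} (2007), 935--961.

\bibitem[Sti89]{Stieltjes}
T.~J. Stieltjes, \emph{Sur la r\'eduction en fraction continue d'une s\'erie proc\'edant suivant les puissances descendantes d'une variable}, Ann. Fac. Sci. Toulouse \textbf{3} (1889), H1--H17.

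\bibitem[Wei76]{Weil}
A.~Weil, \emph{Elliptic Functions according to Eisenstein and Kronecker}, Springer, Berlin, 1976.

\bibitem[Zag00]{Zagier}
D.~Zagier, \emph{A proof of the Kac--Wakimoto affine denominator formula for the strange series}, Math. Res. Lett. \textbf{7} (2000), 597--604.

\end{thebibliography}

\end{document}
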